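\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\LL{{\mathbb L}}
\def\1{\mathbf 1}
\def\e{\varepsilon}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}

\begin{document}

\title[Euler error for Volterra equations with Lipschitz coefficients]{Error distribution of the Euler scheme for stochastic Volterra equations with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit in distribution of the normalized Euler error for systems of stochastic Volterra equations with kernel $(t-s)^\alpha$, assuming only that the coefficients are Lipschitz. The result holds in every dimension and for every nonzero $\alpha>-\frac12$, with a change of regime at $\alpha=\frac12$. For $\alpha=0$ it holds in dimension one, and we show that it fails in dimension two.
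\end{abstract}

\section{Introduction}

The theory of stochastic Volterra equations goes back to Berger and Mizel \cite{BM}. We consider the $d$-dimensional equation
\begin{equation}\label{volterra}
X_t=X_0+\sum_{j=0}^m\int_0^t(t-s)^\alpha\sigma_j(X_s)\,dW^j_s,\qquad t\in[0,T],
\end{equation}
where $X_0\in\R^d$, $\alpha>-\frac12$, the functions $\sigma_j:\R^d\to\R^d$ are Lipschitz and $W=(W^1,\dots,W^m)$ is a standard Brownian motion. We put $W^0_t=t$, so that $\sigma_0$ is the drift. With $\eta_n(s)=\lfloor ns\rfloor/n$ and $n\ge2$, the Euler scheme is
\begin{equation}\label{euler}
X^n_t=X_0+\sum_{j=0}^m\int_0^t(t-\eta_n(s))^\alpha\sigma_j(X^n_{\eta_n(s)})\,dW^j_s .
\end{equation}

Lipschitz continuity is the usual hypothesis for the strong convergence of this scheme; see \cite{Zh,RTY,LHH}. The known limit theorems for the error require more. For stochastic differential equations, that is, for $\alpha=0$, Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP} work with $C^1$ coefficients. Protter, Qiu and San Mart\'{\i}n \cite{PQS} allow locally Lipschitz coefficients when $\alpha=0$, $d=1$ and the diffusion coefficient stays away from zero. For Volterra equations, Nualart and Saikia \cite{NS} obtained the limit of the finite-dimensional distributions when $d=m=1$, $|\alpha|<\frac12$, there is no drift, and $\sigma_1$ has a H\"older continuous derivative. Fukasawa and Ugai \cite{FU} proved stable convergence in H\"older spaces for systems with $-\frac12<\alpha\le0$ and $C^1$ coefficients, for the scheme in which the kernel is not discretized. Their result was extended to diagonal matrix kernels by Fukasawa and Hojo \cite{FH}. Dai, Zhang and Jin \cite{DZJ} treated a scheme of type \eqref{euler} for singular Mittag-Leffler matrix kernels, again with $C^1$ coefficients. The Milstein scheme is studied in \cite{LHG}.

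For the power kernel we remove every assumption beyond Lipschitz continuity, and we cover the whole range of exponents. The only exception is the classical case $\alpha=0$ with $d\ge2$, where we show that the statement is false. As far as we know, the limits for $\alpha\ge\frac12$ are new even for smooth coefficients. We do not consider matrix kernels.

The normalized error is $Y^n=r_n(X^n-X)$, where
\[
r_n=n^{\alpha+\frac12}\quad(\alpha<\tfrac12),\qquad r_n=\frac n{\sqrt{\log n}}\quad(\alpha=\tfrac12),\qquad r_n=n\quad(\alpha>\tfrac12).
\]
Following \cite{NS}, we write $Y^n=A^n+U^n$, with
\begin{align}
A^n_t&=r_n\sum_{j=0}^m\int_0^t[(t-\eta_n(s))^\alpha-(t-s)^\alpha]\sigma_j(X^n_{\eta_n(s)})\,dW^j_s,\label{A}\\
U^n_t&=r_n\sum_{j=0}^m\int_0^t(t-s)^\alpha[\sigma_j(X^n_{\eta_n(s)})-\sigma_j(X_s)]\,dW^j_s.\label{U}
\end{align}

The difficulty is to linearize \eqref{U}. Rademacher's theorem does not help, because the law of $X_s$ may be singular and $\sigma_j$ may be nondifferentiable at every point that $X$ visits. We use instead the fact that a Lipschitz function is almost surely differentiable at $X_s$ along the range of the Malliavin derivative of $X_s$. This is a Wiener space version of the chain rule of Ambrosio and Dal Maso \cite{AD}. Our main task is to prove that the error is asymptotically tangent to this range, enlarged by the time derivative of $X$ when $\alpha>\frac12$.

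For $\alpha\le\frac12$ we do so by differentiating $X$ along rapidly oscillating adapted directions. Oscillations of this kind produce Lie brackets in control theory and in H\"ormander's theorem. When $\alpha\neq0$, the increments of $\int_0^t(t-s)^\alpha dW_s$ are correlated with the past, and the oscillations produce each derivative of $\sigma_j$ along $\sigma_k$ separately. These are exactly the directions in which the error is created.

The results are stated in Section 2, and Section 3 collects basic estimates. Sections 4, 5 and 6 contain the proofs of the three theorems. The computations on the kernels are left to the Appendix.

\section{Main results}

Let $\{\cF_t\}$ be the augmented filtration of $W$. Recall that $V^n\to V$ \emph{stably} if $(\zeta,V^n)\to(\zeta,V)$ in distribution for every $\cF_T$-measurable random element $\zeta$ of a Polish space. Here $V$ is defined on a product extension of the probability space. It is enough to test the vectors $\zeta=(W_{s_1},\dots,W_{s_l})$.

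We write $\sigma$ for the matrix with columns $\sigma_1,\dots,\sigma_m$, $\{x\}$ for the fractional part of $x$, and $C^\lambda$ for the closure of $C^1([0,T];\R^d)$ in the $\lambda$-H\"older norm. Set $K(t)=t^\alpha$ for $t>0$ and $K(t)=0$ for $t\le0$. Define, coordinate by coordinate,
\[
\partial\sigma_j(x;v)=\limsup_{\e\to0}\frac{\sigma_j(x+\e v)-\sigma_j(x)}{\e}.
\]
This is a Borel function, Lipschitz in $v$ uniformly in $x$, and it vanishes at $v=0$. Hence the limit equations below have unique square integrable adapted solutions.

For $|\alpha|<\frac12$ and $y\in[0,1]$, define nonnegative constants by
\begin{align}
\kappa_1(y)^2&=\int_{-\infty}^y[K(y-\lfloor x\rfloor)-K(y-x)]^2dx,\nonumber\\
\kappa_2^2&=\int_0^1\!\int_{-\infty}^y[K(-\lfloor x\rfloor)-K(y-x)]^2dx\,dy,\label{kappa}\\
\widehat\kappa_2^{\,2}&=\int_0^1\!\int_{-\infty}^y[K(-x)-K(y-x)]^2dx\,dy.\nonumber
\end{align}
For $\alpha=\frac12$, put $\kappa_1(y)^2=\widehat\kappa_2^{\,2}=\frac1{12}$ and $\kappa_2^2=\frac1{24}$.

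\begin{theorem}\label{main}
Let $-\frac12<\alpha\le\frac12$ and let $\sigma_0,\dots,\sigma_m$ be Lipschitz. If $\alpha=0$, suppose that $d=1$. Fix $0<\lambda<\alpha+\frac12$.
\begin{itemize}
\item[(i)] Let $t_1,\dots,t_Q\in(0,T]$ be distinct, and let $t_i^n\in[0,T]$ satisfy $t^n_i\to t_i$ and $\{nt^n_i\}\to y_i$. Then
\[
\big(U^n,A^n_{t^n_1},\dots,A^n_{t^n_Q}\big)\to\big(U,\kappa_1(y_1)\sigma(X_{t_1})Z_1,\dots,\kappa_1(y_Q)\sigma(X_{t_Q})Z_Q\big)
\]
stably in $C^\lambda\times\R^{dQ}$, where $U$ solves
\begin{equation}\label{limitU}
\begin{split}
U_t={}&\kappa_2\sum_{j,k=1}^m\int_0^t(t-s)^\alpha\,\partial\sigma_j(X_s;\sigma_k(X_s))\,dB^{jk}_s\\
&+\sum_{j=0}^m\int_0^t(t-s)^\alpha\,\partial\sigma_j(X_s;U_s)\,dW^j_s .
\end{split}
\end{equation}
Here $B$ is an $m^2$-dimensional standard Brownian motion, the $Z_i$ are standard Gaussian vectors in $\R^m$, and $W,B,Z_1,\dots,Z_Q$ are independent.
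\item[(ii)] Let $\widehat X^n$ be the scheme \eqref{euler} with $(t-s)^\alpha$ in place of $(t-\eta_n(s))^\alpha$. Then $r_n(\widehat X^n-X)$ converges stably in $C^\lambda$ to the solution of \eqref{limitU} with $\widehat\kappa_2$ in place of $\kappa_2$.
\end{itemize}
\end{theorem}

In particular, the errors $Y^n_{\eta_n(t_i)}$ converge jointly and stably to $\kappa_1(0)\sigma(X_{t_i})Z_i+U_{t_i}$. The phases $y_i$ describe the behavior between grid points, which was left undetermined in \cite{NS}.

When $\alpha>\frac12$, the solution is continuously differentiable. By the stochastic Fubini theorem its derivative is
\[
\dot X_t=\sum_{j=0}^m\int_0^t\alpha(t-s)^{\alpha-1}\sigma_j(X_s)\,dW^j_s .
\]
In this regime the whole error converges as a process, and it has a bias of half a time step.

\begin{theorem}\label{smooth}
Let $\alpha>\frac12$ and let $\sigma_0,\dots,\sigma_m$ be Lipschitz. Then $n(X^n-X)$ converges stably in $C([0,T];\R^d)$ to $\frac12\dot X+V$, where
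\begin{equation}\label{limitV}
\begin{split}
V_t={}&\frac1{\sqrt{12}}\sum_{j=1}^m\int_0^t\big[\alpha(t-s)^{\alpha-1}\sigma_j(X_s)-(t-s)^\alpha\partial\sigma_j(X_s;\dot X_s)\big]dB^j_s\\
&+\sum_{j=0}^m\int_0^t(t-s)^\alpha\,\partial\sigma_j(X_s;V_s)\,dW^j_s
\end{split}
\end{equation}
and $B$ is an $m$-dimensional standard Brownian motion independent of $W$.
\end{theorem}

The one case excluded from these two theorems is a true exception.

\begin{theorem}\label{counter}
For $\alpha=0$, $d=2$ and $m=T=1$, there are Lipschitz coefficients such that $\sqrt n(X^n_1-X_1)$ does not converge in distribution.
\end{theorem}

Stable convergence can be localized, which gives the following extension.

\begin{corollary}\label{local}
Theorems \ref{main} and \ref{smooth} remain true for locally Lipschitz coefficients, provided that \eqref{volterra} has a continuous adapted solution on $[0,T]$. The limit equations are then solved by localization.
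\end{corollary}

\noindent{\bf Remark 1}. The proofs show that the upper limits in \eqref{limitU} and \eqref{limitV} are limits for almost every $(s,\omega)$, and that they may be replaced by linear expressions with bounded adapted coefficients. Under the hypotheses of Theorems \ref{main} and \ref{smooth}, all moments of the finite-dimensional distributions also converge, by Lemma \ref{bound}.

\medskip
\noindent{\bf Remark 2}. The constant $\kappa_1(0)$ is the constant $\kappa_1$ of \cite{NS}. In the arXiv version of that paper, $\kappa_2^2$ is given as $\kappa_3+\kappa_4+\kappa_5+\frac{2\alpha+1}{2(\alpha+1)^2}$. In the same notation, \eqref{kappa} equals $\kappa_3+\kappa_4-2\kappa_5+\frac{1-\alpha}{2(\alpha+1)^2}$. The difference comes from two cross terms, whose coefficient should be $-2$. For $\alpha<0$, our value agrees with that of \cite{DZJ}, up to the normalization of the kernel.

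\section{Preliminaries}

Constants $C$ and $C_p$ do not depend on $n$ or on the time variables, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Processes are taken progressively measurable. Let $\LL^2$ be the space of such $\R^d$-valued processes in $L^2([0,T]\times\Omega)$. In identities between processes, $o(1)$ denotes a sequence that tends to zero in $\LL^2$. We say that $V^n$ has \emph{bounded moments} if $\sup_{n,t}\|V^n_t\|_p<\infty$ for all $p$. An $o(1)$ term with bounded moments tends to zero in every $L^p([0,T]\times\Omega)$, $p<\infty$.

For a deterministic kernel $f$ and processes $\varphi_\bullet=(\varphi_0,\dots,\varphi_m)$, put
\[
(f\star\varphi_\bullet)_t=\sum_{j=0}^m\int_0^tf(t,s)\varphi_j(s)\,dW^j_s.
\]
If $J$ is a function of one variable, $J\star\varphi_\bullet$ refers to the kernel $J(t-s)$, while $(J*V)_t=\int_0^tJ(t-s)V_s\,ds$. The inequalities of Burkholder and Minkowski give
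\begin{equation}\label{BDG}
\|(f\star\varphi_\bullet)_t\|_p^2\le C_p\sum_{j=0}^m\int_0^tf(t,s)^2\|\varphi_j(s)\|_p^2\,ds,\qquad p\ge2.
\end{equation}
We use Gronwall's inequality in the following form: if $q\in\{1,\infty\}$, $\phi\in L^q(0,T)$ and $0\le\phi\le a+CK^2*\phi$, then $\|\phi\|_{L^q}\le C'\|a\|_{L^q}$. To see this, multiply by $e^{-\beta t}$ with $\beta$ large and apply Young's inequality. With the same weight, the Picard iteration for \eqref{volterra} is a contraction. Hence there is a unique solution, and it has bounded moments.

Four kernels will appear. For $0\le u<t\le T$, set
\begin{align*}
\psi_{n,1}(t,u)&=r_n[K(t-\eta_n(u))-K(t-u)],\\
\psi_{n,2}(t,u)&=r_n[K(\eta_n(t)-\eta_n(u))-K(t-u)],\\
\psi_{n,3}(t,u)&=r_n[K(\eta_n(t)-u)-K(t-u)],\\
\psi_{n,4}(t,u)&=r_n[K(t-u)-K(t-\tfrac1n-u)].
\end{align*}
We call a sequence of kernels $f_n$ \emph{concentrated} if
\begin{equation}\label{conc}
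\sup_{n,t}\int_0^tf_n(t,u)^2du<\infty,\qquad\lim_{n\to\infty}\sup_t\int_0^{(t-\delta)_+}f_n(t,u)^2du=0\quad\text{for all }\delta>0.
\end{equation}
By Lemma \ref{kernels}, the four kernels satisfy the first condition for all $\alpha$, and they are concentrated when $\alpha\le\frac12$.

Define
\[
\Theta^n_t=r_n(X^n_{\eta_n(t)}-X_t),\qquad\Delta^n_j[v]_t=r_n\big[\sigma_j(X_t+v_t/r_n)-\sigma_j(X_t)\big].
\]
The maps $v\mapsto\Delta^n_j[v]$ are Lipschitz, pointwise in $(t,\omega)$ and uniformly in $n$. From \eqref{volterra} and \eqref{euler},
\begin{equation}\label{basic}
U^n=K\star\Delta^n_\bullet[\Theta^n],\qquad A^n=\psi_{n,1}\star\sigma_\bullet(X^n_{\eta_n}),\qquad\Theta^n=\psi_{n,2}\star\sigma_\bullet(X^n_{\eta_n})+U^n.
\end{equation}

\begin{lemma}\label{bound}
For all $\alpha>-\frac12$ and $d\geq1$, the sequences $\Theta^n$, $U^n$, $A^n$ and $Y^n$ have bounded moments. Moreover, for $0<\lambda<(\alpha+\frac12)\wedge1$,
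\begin{equation}\label{holder}
\|X_t-X_s\|_p+\|U^n_t-U^n_s\|_p\le C_p|t-s|^\lambda.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $n$ the function $\phi(t)=\|\Theta^n_t\|_p^2$ is bounded, since the scheme is a finite recursion. We have $|\sigma_j(X^n_{\eta_n})|\le C(1+|X|+|\Theta^n|/r_n)$. Hence \eqref{BDG} and \eqref{basic} give
\[
\phi\le C_p+C_pr_n^{-2}\sup\phi+C_pK^2*\phi .
\]
By Gronwall's inequality, $\sup\phi$ is bounded uniformly for large $n$. The other moment bounds now follow from \eqref{basic}, and \eqref{holder} follows from \eqref{BDG} and Lemma \ref{shift}.
\end{proof}

Consequently, replacing $X^n_{\eta_n}$ by $X$ in \eqref{basic} costs $O(1/r_n)$ in every $L^p(\Omega)$, uniformly in $t$. The first part of the next lemma is the freezing argument of \cite{NS}.

\begin{lemma}\label{noise}
Let $f_n$ and $\bar f_n$ be concentrated. Put $\xi^n_t=\int_0^tf_n(t,u)\,dW_u\in\R^m$, and define $\bar\xi^n$ in the same way from $\bar f_n$.
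\begin{itemize}
\item[(i)] We have $\sup_t\int_0^t|f_n(t,u)|\,du\to0$ and $\sup_t\|(f_n\star\sigma_\bullet(X))_t-\sigma(X_t)\xi^n_t\|_p\to0$.
\item[(ii)] Let $\chi^n_s$ be one of $\xi^{n,k}_s$, $\ \bar\xi^{n,k}_s\xi^{n,l}_s-E[\bar\xi^{n,k}_s\xi^{n,l}_s]$ and $\{ns\}-\frac12$. Then $\int_a^b\chi^n_s\,ds\to0$ in $L^2(\Omega)$ for all $a<b$. If $J\in L^2(0,T)$ and $\Psi$ has bounded moments, then $J*(\Psi\chi^n)=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $t'=(t-\delta)_+$. By \eqref{conc}, the parts of all the integrals over $[0,t']$ tend to zero uniformly in $t$. Also $\int_{t'}^t|f_n|\,du\le C\sqrt\delta$. This proves the first claim and disposes of the drift. What remains is
\[
\int_{t'}^tf_n(t,u)[\sigma(X_u)-\sigma(X_{t'})]\,dW_u+[\sigma(X_{t'})-\sigma(X_t)]\int_{t'}^tf_n(t,u)\,dW_u .
\]
By \eqref{holder}, this has $L^p$ norm at most $C_p\delta^\lambda$. Let $\delta\to0$.

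(ii) In the third case the first claim is clear. In the other two cases, let $s<s'$. By \eqref{conc} and the Cauchy--Schwarz inequality, the covariances between $(\xi^n_s,\bar\xi^n_s)$ and $(\xi^n_{s'},\bar\xi^n_{s'})$ tend to zero. Wick's formula gives $E[\chi^n_s\chi^n_{s'}]\to0$, and the first claim follows by dominated convergence.

It follows that $E|\int_0^T\varphi_s\chi^n_s\,ds|\to0$ when $\varphi=\zeta\1_{(a,b]}$ and $\zeta$ is a bounded random variable. Since $\chi^n$ has bounded moments, this extends by density to all $\varphi\in L^2([0,T]\times\Omega)$. Thus $(J*(\Psi\chi^n))_t\to0$ in $L^1(\Omega)$ for each $t$. These processes have bounded moments, so they are $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The first three subsections are valid for every $\alpha>-\frac12$, and will be used again in Section 5.

\subsection{Differentiability along the solution}

We refer to \cite{Nu} for the Malliavin derivative $D$ and the space $\D^{1,2}$. For $h\in\mathfrak H=L^2([0,T];\R^m)$ we write $D_hF=\langle DF,h\rangle_{\mathfrak H}$. If $F\in\D^{1,2}(\R^d)$ and $f$ is Lipschitz, then $f(F)\in\D^{1,2}$ and $\|Df(F)\|\le C\|DF\|$; see \cite[Proposition 1.2.4]{Nu}. We need the following form of this chain rule, modelled on \cite{AD}. Its proof uses absolute continuity along lines, as in \cite{BH}.

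\begin{lemma}\label{chain}
Let $F\in\D^{1,2}(\R^d)$ and let $f$ be Lipschitz. Almost surely, for all $h\in\mathfrak H$,
\[
\lim_{\e\to0}\frac{f(F+\e D_hF)-f(F)}\e=D_h[f(F)].
\]
\end{lemma}

\begin{proof}
The difference quotients are Lipschitz in $h$, uniformly in $\e$. It is therefore enough to treat a countable dense set of directions, and hence a single $h$. On the canonical space, let $\tau_u\omega=\omega+u\int_0^\cdot h_s\,ds$. For $R\in\D^{1,2}$ and $u\in\R$,
\[
R\circ\tau_u=R+\int_0^u(D_hR)\circ\tau_v\,dv\quad\text{a.s.}
\]
This is clear for smooth cylindrical $R$. It extends to $\D^{1,2}$ because the Cameron--Martin theorem gives $E|R'\circ\tau_v|\le e^{v^2\|h\|^2/2}\|R'\|_2$ for every $R'\in L^2(\Omega)$.

Let $\phi(u)$ and $\chi(u)$ be the right-hand side for $R=F$ and for $R=f(F)$. Almost surely, $\chi=f\circ\phi$ at the rationals, and hence everywhere. By the theorems of Lebesgue and Fubini, there is a number $u$ such that, almost surely, $\phi(u)=F\circ\tau_u$, $\phi'(u)=(D_hF)\circ\tau_u$ and $\chi'(u)=(D_h[f(F)])\circ\tau_u$. Since $f$ is Lipschitz,
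\[
f(\phi(u)+\e\phi'(u))=f(\phi(u+\e))+o(\e)=f(\phi(u))+\e\chi'(u)+o(\e).
\]
The assertion thus holds at $\tau_u\omega$ for almost every $\omega$. We conclude because the law of $\tau_u$ is equivalent to Wiener measure.
\end{proof}

If $X^{(l)}$ are the Picard iterates of \eqref{volterra}, the functions $\phi_l(t)=E\|DX^{(l)}_t\|^2$ satisfy $\phi_{l+1}\le C+CK^2*\phi_l$, so they are uniformly bounded. By \cite[Lemma 1.2.3]{Nu}, $X_t\in\D^{1,2}$ and $\sup_tE\|DX_t\|^2<\infty$. Differentiating \eqref{volterra}, we get
\begin{equation}\label{DX}
D_hX=K*(\sigma(X)h)+K\star D_h[\sigma_\bullet(X)].
\end{equation}
Define a random linear subspace of $\R^d$ by
\[
\cV_t=\begin{cases}\{D_hX_t:h\in\mathfrak H\},&\alpha\le\frac12,\\ \{D_hX_t+c\dot X_t:h\in\mathfrak H,\ c\in\R\},&\alpha>\frac12,\end{cases}
\]
and let $\Pi_t$ be the orthogonal projection onto it. Then $\Pi_t=\lim_{\e\downarrow0}\Gamma_t(\Gamma_t+\e I)^{-1}$, where $\Gamma_t$ is the Malliavin matrix of $X_t$, plus $\dot X_t\dot X_t^\top$ if $\alpha>\frac12$. The map $t\mapsto X_t$ is weakly continuous in $\D^{1,2}$, hence measurable, and $DX_t$ is $\cF_t$-measurable. So $\Pi$ has a progressively measurable version.

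\begin{proposition}\label{G}
There are bounded progressively measurable matrix processes $G_0,\dots,G_m$ such that, for almost every $(t,\omega)$,
\begin{equation}\label{diff}
\lim_{\e\to0}\frac{\sigma_j(X_t+\e v)-\sigma_j(X_t)}\e=G_j(t)v,
\end{equation}
uniformly for $v$ in bounded subsets of $\cV_t$. Moreover $D_h[\sigma_j(X_t)]=G_j(t)D_hX_t$. If $\alpha>\frac12$, then also $\frac d{dt}\sigma_j(X_t)=G_j(t)\dot X_t$.
\end{proposition}

\begin{proof}
If $\alpha\le\frac12$, apply Lemma \ref{chain} to $F=X_t$. It shows that the limit in \eqref{diff} exists for $v=D_hX_t$ and equals $D_h[\sigma_j(X_t)]$.

If $\alpha>\frac12$, prolong $W$ beyond $T$ to obtain an independent $N(0,1)$ variable $\gamma$. Let $\tau=T\Phi(\gamma)$, where $\Phi$ is the normal distribution function, so that $\tau$ is uniform on $[0,T]$. Suppose that $R\in L^2([0,T];\D^{1,2})\cap H^1([0,T];L^2(\Omega))$. Then $R_\tau$ belongs to $\D^{1,2}$ on the enlarged space, and its derivative in the direction $(h,c)$ is
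\[
\big(D_hR_t+cT\Phi'(\gamma)\dot R_t\big)\big|_{t=\tau}.
\]
Indeed, this holds for the partial sums of the cosine series of $R$, and these converge in both spaces. Both $X$ and $\sigma_j(X)$ are processes of this kind, and $\Phi'>0$. Apply Lemma \ref{chain} to $F=X_\tau$. For almost every $(t,\omega)$ and all $(h,c)$, the limit in \eqref{diff} then exists for $v=D_hX_t+c\dot X_t$, and equals $D_h[\sigma_j(X_t)]+c\frac d{dt}\sigma_j(X_t)$.

In both cases the limit is a linear function of $v\in\cV_t$, and we put $G_j(t)v=\partial\sigma_j(X_t;\Pi_tv)$. The convergence is uniform on bounded sets because the quotients are Lipschitz in $v$, uniformly in $\e$.
\end{proof}

\begin{lemma}\label{linearize}
If $v^n$ has bounded moments and $v^n-\Pi v^n\to0$ in $dt\otimes P$-measure, then $\Delta^n_j[v^n]=G_jv^n+o(1)$.
\end{lemma}

\begin{proof}
We have
\[
|\Delta^n_j[v^n]-G_jv^n|\le C|v^n-\Pi v^n|+|\Delta^n_j[\Pi v^n]-G_j\Pi v^n|.
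\]
On the set $\{|v^n|\le R\}$, the last term tends to zero almost everywhere by \eqref{diff}. So the left-hand side tends to zero in measure. It is bounded by $C|v^n|$, and hence it is $o(1)$.
\end{proof}

\subsection{The linear equation}

Let $\cL V=K\star(G_\bullet V)$. By \eqref{BDG}, $\cL$ is a strict contraction of $\LL^2$ for the norm with weight $e^{-\beta t}$ and $\beta$ large. Hence $\cR=(I-\cL)^{-1}=\sum_l\cL^l$ is a bounded operator on $\LL^2$. For the same reason it preserves bounded moments. If $V$ vanishes on $[0,a]$, $\zeta$ is $\cF_a$-measurable, and $V,\zeta V\in\LL^2$, then
\begin{equation}\label{pull}
\cR(\zeta V)=\zeta\,\cR V.
\end{equation}
This is clear for bounded $\zeta$, and follows in general by truncation. The inputs whose response stays in the spaces $\cV_t$ form a closed linear subspace
\[
\cS=\{F\in\LL^2:\ \cR F=\Pi\,\cR F\}.
\]

\begin{lemma}\label{range}
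\begin{itemize}
\item[(i)] If $h$ is a progressively measurable $\R^m$-valued process with $E\int_0^T|h_s|^4ds<\infty$, then $K*(\sigma(X)h)\in\cS$.
\item[(ii)] For $t>0$ and $1\le k\le m$, we have $\sigma_k(X_t)\in\cV_t$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For deterministic $h$, \eqref{DX} and Proposition \ref{G} give $\cR(K*(\sigma(X)h))=D_hX$, which takes values in $\cV$. By \eqref{pull}, the claim extends to bounded elementary processes. These are dense, and $h\mapsto K*(\sigma(X)h)$ is continuous from $L^4([0,T]\times\Omega)$ to $\LL^2$.

(ii) Take $h=e_k\1_{[t-\e,t]}/\int_0^\e K$, where $e_k$ is the $k$th basis vector, and let $F=K*(\sigma(X)h)$. Then $\sup_{s\le t}\|F_s\|_2\le C$, and $F_t\to\sigma_k(X_t)$ in $L^2$ as $\e\to0$. By \eqref{DX} and Gronwall's inequality, $\sup_{s\le t}\|D_hX_s\|_2\le C$. Since $D_hX_s=0$ for $s\le t-\e$, we get $\|D_hX_t-F_t\|_2^2\le C\int_0^\e K^2$. Thus $\sigma_k(X_t)$ is an $L^2$ limit of vectors in $\cV_t$.
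\end{proof}

\subsection{Modified error}\label{modified}

In this subsection we fix the following data.
\begin{itemize}
\item Martingales $M^n=\int_0^\cdot\mu^n_s\,dW_s$ with values in $\R^q$, where $\mu^n$ has bounded moments, and random vectors $\Lambda^n$. We assume that the finite-dimensional distributions of $(\Lambda^n,M^n)$ converge stably to those of $(\Lambda,\kappa B)$. Here $\kappa$ is a constant, $B$ is a standard Brownian motion, and $(\Lambda,B)$ is independent of $W$.
\item A kernel $\cK(t,s)$ that is a finite sum of terms $J(t-s)\Psi_s$, where $J\in L^2(0,T)$ and $\Psi$ is a $d\times q$ matrix process with bounded moments. We assume that $\cK$ is \emph{admissible}, in the sense that
\[
\int_0^\cdot\cK(\cdot,s)g(s)\,ds\in\cS\qquad\text{for all }g\in C_c^\infty((0,T);\R^q).
\]
\end{itemize}
Write $(\cK\cdot M)_t=\int_0^t\cK(t,s)\,dM_s$, and set
\[
V^n=\cR(\cK\cdot M^n),\qquad V=\kappa\,\cR(\cK\cdot B).
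\]
On the extended space, $\cR$ is defined with respect to the filtration $\cF_t\vee\sigma(B)$, in which $W$ is still a Brownian motion. Note that $V^n$ has bounded moments.

\begin{proposition}\label{linear}
The pair $(\Lambda^n,V^n)$ converges stably to $(\Lambda,V)$, the second component being viewed in $L^2([0,T];\R^d)$. Moreover $V=\Pi V$, and $V^n-\Pi V^n\to0$ in $dt\otimes P$-measure.
\end{proposition}

\begin{proof}
Put $\|\cK\|_*^2=\int_0^T\int_0^t\|\cK(t,s)\|_4^2\,ds\,dt$. The $\LL^2$ norms of $V^n$ and $V$ are at most $C\|\cK\|_*$. Approximate $J(t-s)$ by step functions in $L^2$ of the triangle $\{s<t\}$, and then $\Psi$ by elementary processes in $L^4([0,T]\times\Omega)$. This shows that $\cK$ is a $\|\cdot\|_*$-limit of finite sums of kernels
\[
\zeta\,\1_{(a,b]}(s)\1_{(c,c']}(t),\qquad a<b\le c<c',
\]
with $\zeta$ a bounded $\cF_a$-measurable matrix. For such a kernel, \eqref{pull} gives
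\[
V^n=\sum_{i=1}^d\big(\zeta(M^n_b-M^n_a)\big)_i\ \cR(\1_{(c,c']}e_i),
\]
and the same formula holds for $V$ with $\kappa B$ in place of $M^n$. The random elements $\zeta$ and $\cR(\1_{(c,c']}e_i)$ are $\cF_T$-measurable and do not depend on $n$. So stable convergence holds for finite sums of these kernels. It holds for $\cK$ because the approximation is uniform in $n$.

Next, let $(g_l)$ be an orthonormal basis of $L^2([0,T];\R^q)$ contained in $C_c^\infty((0,T);\R^q)$, and let $\beta_l=\int_0^Tg_l\cdot dB$. Given $W$, the variable $(\cK\cdot B)_t$ is a Wiener integral. Therefore
\[
\cK\cdot B=\sum_l\beta_l\int_0^\cdot\cK(\cdot,s)g_l(s)\,ds
\]
in $\LL^2$. The $\beta_l$ are measurable at time $0$ for the enlarged filtration, so they commute with $\cR$. Admissibility now gives $V=\Pi V$.

Finally, $(\Pi,V^n)\to(\Pi,V)$ in distribution in a product of $L^2(0,T)$ spaces. The continuous functional $\int_0^T|V^n_t-\Pi_tV^n_t|\,dt$ therefore tends to zero in probability.
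\end{proof}

The next proposition replaces the true error by $V^n$. It uses differentiability only in directions determined by $\Xi^n$ and $V^n$, so nothing needs to be known in advance about the direction of the true error.

\begin{proposition}\label{compare}
Let $P^n,S^n,\Xi^n\in\LL^2$, where $\Xi^n=\Pi\Xi^n$ has bounded moments. Suppose that
\[
P^n=S^n+U^n,\qquad\Theta^n=\Xi^n+P^n+o(1),\qquad S^n+\cL\Xi^n=\cK\cdot M^n+o(1).
\]
Then $P^n=V^n+o(1)$.
\end{proposition}

\begin{proof}
By Proposition \ref{linear}, Lemma \ref{linearize} applies to $v^n=\Xi^n+V^n$. Hence
\[
V^n=\cK\cdot M^n+\cL V^n=S^n+\cL v^n+o(1)=S^n+K\star\Delta^n_\bullet[v^n]+o(1).
\]
On the other hand, $P^n=S^n+K\star\Delta^n_\bullet[\Theta^n]$ by \eqref{basic}, and $\Theta^n-v^n=P^n-V^n+o(1)$. We subtract, and use \eqref{BDG} and the Lipschitz property of $\Delta^n_j$. The function $\phi_n(t)=\|P^n_t-V^n_t\|_2^2$ then satisfies $\phi_n\le a_n+CK^2*\phi_n$, with $a_n\to0$ in $L^1(0,T)$. Gronwall's inequality completes the proof.
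\end{proof}

\subsection{Admissibility of the error directions}

For the rest of this section, $\alpha\le\frac12$. The next proposition is the only place where we use the hypothesis that $\alpha\ne0$ or $d=1$.

\begin{proposition}\label{resonance}
Suppose that $\alpha\ne0$ or $d=1$. For $1\le j,k\le m$ and $g\in C_c^\infty(0,T)$,
\[
K*\big(g\,G_j\sigma_k(X)\big)\in\cS.
\]
\end{proposition}

\begin{proof}
If $d=1$, then $G_j$ is a scalar, and we apply Lemma \ref{range}(i) with $h=gG_je_k$.

Suppose that $\alpha\neq0$. Extend $g$ by zero, and take $n$ so large that its support lies in $[\frac2n,T]$. Let $\xi^n$ and $\bar\xi^n$ be the processes of Lemma \ref{noise} for the concentrated kernels $\psi_{n,4}(s,u)$ and $\psi_{n,4}(s,u)\1_{\{u<s-1/n\}}$. By Lemma \ref{kernels}, for $s>0$,
\begin{equation}\label{corr}
E[\bar\xi^{n,k}_s\xi^{n,l}_s]\to\delta_{kl}\,c_\alpha\quad\text{boundedly, with }c_\alpha>0.
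\end{equation}
Put $\zeta^n_s=g(s)\bar\xi^{n,k}_s$. This variable is $\cF_{s-1/n}$-measurable, so the process
\[
h^n_s=r_n(\zeta^n_s-\zeta^n_{s+1/n})\,e_j
\]
is adapted. By Lemma \ref{range}(i), $F^n:=K*(\sigma(X)h^n)\in\cS$. We compute the limit of $F^n$.

Let $v^n_s=r_n(X_{s-1/n}-X_s)$, with $X_s=X_0$ for $s<0$. A change of variables gives
\begin{align*}
F^n_t&=r_n\int_0^T\zeta^n_s\big[K(t-s)\sigma_j(X_s)-K(t-s+\tfrac1n)\sigma_j(X_{s-1/n})\big]ds\\
&=-\big(K*(\zeta^n\Delta^n_j[v^n])\big)_t+R^n_t,
\end{align*}
where
\[
R^n_t=r_n\int_0^T[K(t-s)-K(t-s+\tfrac1n)]\,\zeta^n_s\,\sigma_j(X_{s-1/n})\,ds.
\]
Since $K$ is monotone on $(0,\infty)$ and $\alpha\le\frac12$,
\[
\|R^n_t\|_2\le Cr_n\int_{-\infty}^T|K(x+\tfrac1n)-K(x)|\,dx\le Cr_n\,n^{-\min(1,\alpha+1)}\to0 .
\]

Next, $v^n=-\psi_{n,4}\star\sigma_\bullet(X)$ has bounded moments, and $v^n=-\sigma(X)\xi^n+o(1)$ by Lemma \ref{noise}(i). The process $\sigma(X)\xi^n$ takes values in $\cV$ by Lemma \ref{range}(ii). So Lemma \ref{linearize} gives $\Delta^n_j[v^n]=-G_j\sigma(X)\xi^n+o(1)$, with a remainder that has bounded moments. Using Lemma \ref{noise}(ii) and \eqref{corr}, we obtain
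\[
F^n=\sum_{l=1}^mK*\big(g\,G_j\sigma_l(X)\,\bar\xi^{n,k}\xi^{n,l}\big)+o(1)=c_\alpha\,K*\big(g\,G_j\sigma_k(X)\big)+o(1).
\]
The result follows because $\cS$ is closed and $c_\alpha\ne0$.
\end{proof}

\subsection{Asymptotic behavior of the noise}

From now on in this section, put
\[
N^n_t=\int_0^t\psi_{n,1}(t,u)\,dW_u,\qquad\xi^n_t=\int_0^t\psi_{n,2}(t,u)\,dW_u,\qquad M^{n,jk}_t=\int_0^t\xi^{n,k}_s\,dW^j_s,
\]
for $1\le j,k\le m$, and let $\Lambda^n=(N^n_{t^n_1},\dots,N^n_{t^n_Q})$.

\begin{proposition}\label{clt}
The finite-dimensional distributions of $(\Lambda^n,M^n)$ converge stably to those of $\big((\kappa_1(y_i)Z_i)_{i\le Q},\,\kappa_2B\big)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{noise}(ii) and \ref{kernels},
\[
\langle M^{n,jk},M^{n,j'k'}\rangle_t=\delta_{jj'}\int_0^t\xi^{n,k}_s\xi^{n,k'}_s\,ds\to\delta_{jj'}\delta_{kk'}\kappa_2^2\,t\quad\text{in }L^2.
\]
So the covariance of $M^n$ converges to that of $\kappa_2B$. By the Dambis--Dubins--Schwarz theorem, each $M^{n,jk}_t$ converges in distribution to $N(0,\kappa_2^2t)$. These variables belong to the second Wiener chaos, and are thus orthogonal to $W$ and $N^n$.

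The covariance matrix of $N^n_{t^n_i}$ tends to $\kappa_1(y_i)^2I$, by Lemma \ref{kernels}. Its covariance with $N^n_{t^n_{i'}}$, for $i'\ne i$, tends to zero by \eqref{conc}. Its covariance with $W_s$ tends to zero by Lemma \ref{noise}(i).

We now apply the theorem of Peccati and Tudor \cite{PT} (see also \cite[Theorem 6.2.3]{NP}). It states that vectors whose components lie in fixed Wiener chaoses converge to a centered Gaussian vector, provided that their covariance matrices converge and each component has a Gaussian limit. This gives the joint convergence with finitely many values of $W$, which is stable convergence.
\end{proof}

\subsection{Conclusion}

We use Subsection \ref{modified} with $q=m^2$, with the sequences $M^n$ and $\Lambda^n$ just defined, and with the kernel $\cK$ whose columns are $K(t-s)G_j(s)\sigma_k(X_s)$. This kernel is admissible by Proposition \ref{resonance}. Take $P^n=U^n$, $S^n=0$ and $\Xi^n=\sigma(X)\xi^n$.

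We have $\Xi^n=\Pi\Xi^n$ by Lemma \ref{range}(ii). We have $\Theta^n=\Xi^n+U^n+o(1)$ by \eqref{basic} and Lemma \ref{noise}(i). Finally, by Lemma \ref{noise}(ii),
\[
\cL\Xi^n=\cK\cdot M^n+K*(G_0\sigma(X)\xi^n)=\cK\cdot M^n+o(1).
\]
Propositions \ref{linear} and \ref{compare} show that $(\Lambda^n,U^n)$ converges stably, with the second component in $L^2([0,T];\R^d)$, and that the limit of $U^n$ is $U=\kappa_2\cR(\cK\cdot B)$. Both $U_s$ and $\sigma_k(X_s)$ belong to $\cV_s$. By \eqref{diff}, the linear equation $U=\kappa_2\,\cK\cdot B+\cL U$ is therefore \eqref{limitU}.

By \eqref{holder} and Kolmogorov's criterion, $U^n$ is tight in $C^\lambda$. The embedding of $C^\lambda$ in $L^2$ is continuous and injective, so the convergence holds in $C^\lambda$. Moreover, $A^n_{t^n_i}-\sigma(X_{t_i})N^n_{t^n_i}\to0$ in $L^2(\Omega)$, by Lemma \ref{noise}(i) and \eqref{holder}. This proves part (i).

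For the scheme $\widehat X^n$, the term $A^n$ is absent, and \eqref{basic} holds with $\psi_{n,3}$ in place of $\psi_{n,2}$. The same argument applies, and Lemma \ref{kernels} gives the constant $\widehat\kappa_2$. This proves part (ii). \qed

\section{Proof of Theorem \ref{smooth}}

Let $\alpha>\frac12$ and $\rho_n(s)=\{ns\}-\frac12$, and fix $0<\lambda<(\alpha\wedge1)-\frac12$. Lemma \ref{shift} applies to $K'$, which is a multiple of the power kernel with exponent $\alpha-1>-\frac12$. In particular, $\dot X=K'\star\sigma_\bullet(X)$ has bounded moments and is $\lambda$-H\"older continuous in every $L^p$.

\medskip\noindent{\it Step 1: Expansion of $A^n$ and $\Theta^n$.}
For $u<t$,
\[
\psi_{n,1}(t,u)=n\int_0^{u-\eta_n(u)}K'(t-u+v)\,dv .
\]
By Minkowski's inequality, Lemma \ref{shift} and the bound $\int_v^{v+\e}(K')^2\le C\e^{2\lambda}$, we have, for $s<t$,
\begin{gather*}
\int_0^s[\psi_{n,1}(t,u)-\psi_{n,1}(s,u)]^2du+\int_s^t\psi_{n,1}(t,u)^2du\le C(t-s)^{2\lambda},\\
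\int_0^t[\psi_{n,1}(t,u)-\{nu\}K'(t-u)]^2du\le Cn^{-2\lambda}.
\end{gather*}
The first estimate and \eqref{holder} give $\|Y^n_t-Y^n_s\|_p\le C_p|t-s|^\lambda$. Hence $Y^n$ is tight in $C([0,T];\R^d)$. The second estimate gives
\[
S^n:=A^n-\tfrac12\dot X=K'\star(\rho_n\sigma_\bullet(X))+o(1).
\]
Put $P^n=Y^n-\frac12\dot X=S^n+U^n$ and $\Xi^n=-\rho_n\dot X$. Then $\Xi^n=\Pi\Xi^n$, and
\[
\Theta^n_t=Y^n_{\eta_n(t)}-n\int_{\eta_n(t)}^t\dot X_s\,ds=Y^n_t-\{nt\}\dot X_t+o(1)=P^n_t+\Xi^n_t+o(1).
\]

\medskip\noindent{\it Step 2: The noise.}
Let $M^n_t=\int_0^t\rho_n(s)\,dW_s$. The pair $(W,M^n)$ is Gaussian, $\int_0^t\rho_n\to0$ and $\int_0^t\rho_n^2\to t/12$. So the finite-dimensional distributions of $M^n$ converge stably to those of $B/\sqrt{12}$. For $0\le j\le m$, put
\[
\cK_j(t,s)=K'(t-s)\sigma_j(X_s)-K(t-s)G_j(s)\dot X_s,
\]
and let $\cK$ be the kernel with columns $\cK_1,\dots,\cK_m$. By Step 1 and Lemma \ref{noise}(ii),
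\[
S^n+\cL\Xi^n=\cK\cdot M^n+\int_0^\cdot\cK_0(\cdot,s)\rho_n(s)\,ds+o(1)=\cK\cdot M^n+o(1).
\]

\medskip\noindent{\it Step 3: Admissibility.}
The function $s\mapsto K(t-s)\sigma_j(X_s)$ is absolutely continuous on $[0,t]$ and vanishes at $s=t$. By Proposition \ref{G}, its derivative is $-\cK_j(t,s)$. For $g\in C_c^\infty((0,T);\R^m)$, integration by parts and Lemma \ref{range}(i) give
\[
\int_0^\cdot\cK(\cdot,s)g(s)\,ds=K*(\sigma(X)\dot g)\in\cS .
\]

Propositions \ref{linear} and \ref{compare} now show that $P^n$ converges stably in $L^2([0,T];\R^d)$ to $V=12^{-1/2}\cR(\cK\cdot B)$. Since $V_s$ and $\dot X_s$ belong to $\cV_s$, the process $V$ solves \eqref{limitV}. By tightness, $Y^n\to\frac12\dot X+V$ stably in $C([0,T];\R^d)$. \qed

\begin{proof}[Proof of Corollary \ref{local}]
For $R>|X_0|$, choose Lipschitz coefficients that agree with the $\sigma_j$ on the ball of radius $R+1$, and mark the corresponding processes with a superscript $R$. Let $\tau_R$ be the first time at which $|X|\ge R$, with $\tau_R=\infty$ if there is none. Apply the local property of stochastic integrals and Gronwall's inequality to $E[|X_t-X^R_t|^2\1_{\{t<\tau_R\}}]$. This gives $X=X^R$ before $\tau_R$. By the same argument, the limit processes for $R$ and for $R'>R$ agree before $\tau_R$. Pasted together, they solve the limit equation.

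Lemma \ref{bound} gives $E\max_i|X^{n,R}_{i/n}-X^R_{i/n}|^p\le C_pnr_n^{-p}$, which tends to zero for large $p$. Hence on $\{\tau_R>T\}$, outside an event whose probability tends to zero, the two schemes coincide, and so do their errors. Stable convergence can be restricted to $\{\tau_R>T\}$, and the probability of this event tends to one as $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Let $f(z)=z\sin\big(\log\log(e+1/|z|)\big)$, with $f(0)=0$. Then $|f'|\le2$ away from the origin, so $f$ is Lipschitz. Take $X_0=0$ and
\[
\sigma_1(x)=(1,\cos x_1),\qquad\sigma_0(x)=\big(0,\,-\tfrac12\sin x_1+f(x_2-\sin x_1)\big).
\]
By It\^o's formula, the solution is $X_t=(W_t,\sin W_t)$. The scheme reproduces the first coordinate exactly. Let $y_i$ be the second coordinate of $Y^n_{i/n}$, and put $w_i=W_{i/n}$ and $f_n(y)=\sqrt nf(y/\sqrt n)$. Then
\[
y_{i+1}=y_i+\tfrac1nf_n(y_i)-\sqrt n\,R_i,
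\]
where
\[
R_i=\sin w_{i+1}-\sin w_i-(w_{i+1}-w_i)\cos w_i+\tfrac1{2n}\sin w_i .
\]
We have $E[R_i\,|\,\cF_{i/n}]=(e^{-1/(2n)}-1+\frac1{2n})\sin w_i=O(n^{-2})$. By Taylor's formula, $E[R_i^2]=\frac1{2n^2}E[\sin^2w_i]+O(n^{-5/2})$.

Let $c_n=\sin(\log\log\sqrt n)$. Then $|f_n(y)|\le|y|$, and $f_n(y)-c_ny\to0$ uniformly on $\{\e\le|y|\le1/\e\}$ for every $\e>0$. The $y_i$ are bounded in $L^4$ by Lemma \ref{bound}. Hence $E[y_if_n(y_i)]-c_nE[y_i^2]\to0$ uniformly in $i$. It follows that, uniformly in $i$,
\[
E[y_{i+1}^2]=\Big(1+\frac{2c_n}n\Big)E[y_i^2]+\frac1{2n}E[\sin^2w_i]+o\Big(\frac1n\Big).
\]
Summing this recursion, we obtain
\[
E|Y^n_1|^2=\frac12\int_0^1e^{2c_n(1-s)}E[\sin^2W_s]\,ds+o(1).
\]
The integral is a strictly increasing function of $c_n$, and every point of $[-1,1]$ is a limit point of $(c_n)$. So the second moments do not converge. Since $Y^n_1$ is bounded in $L^4$, it cannot converge in distribution. \qed

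\section{Appendix}

\begin{lemma}\label{shift}
Let $\alpha>-\frac12$, $0<\lambda<(\alpha+\frac12)\wedge1$ and $0<h\le T+1$. Then
\[
\int_{-\infty}^{T+1}[K(x+h)-K(x)]^2dx\le Ch^{2\lambda}.
\]
\end{lemma}

\begin{proof}
The integral over $x<h$ is at most $Ch^{2\alpha+1}$. By the mean value theorem, the rest is at most $Ch^2\int_h^{T+1}x^{2\alpha-2}dx$.
\end{proof}

\begin{lemma}\label{kernels}
The kernels $\psi_{n,1},\dots,\psi_{n,4}$ satisfy the first condition in \eqref{conc} for every $\alpha>-\frac12$. If $\alpha\le\frac12$, they are concentrated. In that case, if $t>0$, $t^n\to t$ and $\{nt^n\}\to y$, then
\begin{gather*}
\int_0^{t^n}\psi_{n,1}(t^n,u)^2du\to\kappa_1(y)^2,\qquad\int_0^{t-1/n}\psi_{n,4}(t,u)^2du\to c_\alpha,\\
\int_0^t\!\int_0^s\psi_{n,2}(s,u)^2du\,ds\to\kappa_2^2\,t,\qquad\int_0^t\!\int_0^s\psi_{n,3}(s,u)^2du\,ds\to\widehat\kappa_2^{\,2}\,t.
\end{gather*}
Here $c_\alpha=\int_0^\infty[(1+x)^\alpha-x^\alpha]^2dx$ for $\alpha<\frac12$, and $c_{1/2}=\frac14$. In particular, $c_\alpha>0$ for $\alpha\neq0$.
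\end{lemma}

\begin{proof}
Each kernel has the form $\psi=\pm r_n[K(t-u+\theta/n)-K(t-u)]$, where $\theta$ is, respectively,
\[
\{nu\},\qquad\{nu\}-\{nt\},\qquad-\{nt\},\qquad-1.
\]
We first check that
\begin{equation}\label{near}
\int_{(t-2/n)_+}^t\psi^2\,du\le Cr_n^2\,n^{-2\alpha-1}.
\end{equation}
For $\alpha\ge0$, this holds because the arguments of $K$ are at most $3/n$. For $\alpha<0$, use $K(t-\eta_n(u))\le K(t-u)$ for the first kernel and $K(\eta_n(t)-\eta_n(u))\le n^{-\alpha}$ for the second. The other two involve only translates of $K$.

For $t-u\ge2/n$, Taylor's formula gives
\begin{equation}\label{far}
\psi=\pm\frac{r_n}n\,\alpha\theta\,(t-u)^{\alpha-1}+O\big(r_nn^{-2}(t-u)^{\alpha-2}\big),\qquad|\psi|\le C\frac{r_n}n(t-u)^{\alpha-1}.
\end{equation}
By the definition of $r_n$, \eqref{near} and \eqref{far} imply the first condition in \eqref{conc}. The second condition holds when $r_n/n\to0$, that is, when $\alpha\le\frac12$.

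Let $\alpha<\frac12$. With $y=\{nt\}$ and $x=nu-\lfloor nt\rfloor$,
\[
\int_0^t\psi^2du=\int_{-\lfloor nt\rfloor}^y[K(y-x+\theta)-K(y-x)]^2dx.
\]
Extending the integral to $-\infty$ changes it by $O((nt)^{2\alpha-1})$, uniformly in $y$. The function $\kappa_1$ is continuous on $[0,1]$, by dominated convergence. This gives the limit for $\psi_{n,1}$. The limits for $\psi_{n,2}$ and $\psi_{n,3}$ follow by averaging a bounded periodic function of $ns$. For $\psi_{n,4}$, the integral in the statement equals $\int_0^{nt-1}[(1+x)^\alpha-x^\alpha]^2dx$.

Let $\alpha=\frac12$. The part \eqref{near} and the remainder in \eqref{far} both have squared $L^2$ norm $O(1/\log n)$. Since $\theta^2$ is bounded and $\frac1n$-periodic in $u$,
\[
\int_0^t\psi^2du=\frac1{4\log n}\int_0^{t-2/n}\frac{\theta^2}{t-u}\,du+o(1)=\frac14\,\overline{\theta^2}+o(1),
\]
uniformly for $t$ bounded away from zero. Here $\overline{\theta^2}$ is the mean over a period. For the four kernels it equals $\frac13$, $\int_0^1(z-y)^2dz$, $y^2$ and $1$, where $y=\{nt\}$. Averaging over $y$ gives the constants $\frac1{12}$, $\frac1{24}$, $\frac1{12}$ and $\frac14$.
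\end{proof}

\end{document}
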